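\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Delocalization on Explicit Graphs]{Complete Delocalization of Eigenfunctions on Explicit Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

{\em Abstract: } We construct, in every degree, explicit expanders of unbounded girth on which every normalized eigenfunction has sup-norm $o(\sqrt{\log n/n})$, where $n$ is the number of vertices. We also obtain the bound $n^{-1/2+\eta}$ on near-Ramanujan graphs of logarithmic girth, and the sharp bound $n^{-1/6}$ on Lubotzky--Phillips--Sarnak graphs whose level is a growing power of a fixed prime. The proofs use reduction modulo a prime, and involve no choice of eigenbasis.

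\section{Introduction}

Eigenfunctions of a chaotic system are expected to be about as flat as random vectors. For negatively curved surfaces, this expectation lies behind the sup-norm conjecture (see \cite{IS}) and the Quantum Unique Ergodicity conjecture \cite{RS}. For a $d+1$-regular graph $\G$ on $n$ vertices, it concerns the quantity
$$\kappa(\G)=\sup\big\{\|\phi\|_\infty^2 \;:\; \phi \text{ an eigenfunction on } \G,\ \|\phi\|_2=1\big\}.$$
Always $\kappa(\G)\geq 1/n$, and the random wave model suggests that $\kappa(\G)$ should be of order $\log n/n$. For random regular graphs, the bound $(\log n)^{O(1)}/n$ was proved in \cite{BHY} and \cite{HY}.

Much less is known for deterministic graphs. Brooks and Lindenstrauss \cite{BL} showed that if $\G$ has girth $g\gtrsim\log n$, then a set carrying $\epsilon$ of the mass of an eigenfunction has $\gtrsim n^{c\epsilon^2}$ vertices. Ganguly and Srivastava \cite{GS} improved this to $\epsilon d^{\epsilon g/4}/2d^2$. These estimates save only a logarithm in $\kappa(\G)$, and the examples of \cite{GS} and \cite{AGS} show that girth and expansion do not prevent localization. Stronger statements hold for most eigenfunctions \cite{ALM}, or for a special eigenbasis: a random one on a Cayley graph \cite{SSZ}, or the Hecke basis on an arithmetic graph \cite{KNS}. We know of no earlier explicit family of bounded-degree expanders of growing girth for which a power saving in $\kappa(\G)$ has been recorded.

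In this paper we reach the conjectured bound, and in fact go slightly below the random wave prediction. A family of graphs is called {\bf explicit} if a deterministic algorithm constructs each member in time polynomial in its size. Eigenvalues are those of the adjacency operator $A$, which has the same eigenfunctions as the Laplacian.

\begin{Theorem}\label{flat}
For every $d\geq 2$ there is an explicit infinite family of $d+1$-regular graphs, with girth tending to infinity and second eigenvalue bounded away from $d+1$, on which every eigenvalue has multiplicity at most $2$, and
$$\|\phi\|_\infty=o\left(\sqrt{\frac{\log n}{n}}\right)$$
uniformly over all $L^2$-normalized eigenfunctions $\phi$.
\end{Theorem}

The girth in Theorem~\ref{flat} grows slowly. At the cost of a factor $n^{\eta}$, it can be made logarithmic, as in \cite{BL}.

\begin{Theorem}\label{loggirth}
Let $d\equiv 1\pmod 4$ be prime, and $\eta>0$. There is an explicit infinite family of connected $d+1$-regular graphs of girth $\gtrsim_{d,\eta}\log n$, whose eigenvalues other than $\pm(d+1)$ are at most $2\sqrt d+\eta$ in absolute value, and on which every $L^2$-normalized eigenfunction satisfies
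$$\|\phi\|_\infty\leq n^{-1/2+\eta}.$$
\end{Theorem}

These graphs are built for the purpose: they carry a large cyclic group of automorphisms, and the point is to keep its characters from sharing eigenvalues without losing expansion. A related argument applies to the Ramanujan graphs $X^{d,q}$ of \cite{LPS}, whose definition is recalled in Section~\ref{towers}.

\begin{Theorem}\label{lps}
Let $d\equiv1\pmod 4$ be prime, $m$ an integer prime to $2d$, and $p$ a prime not dividing $2dm$. Then every $L^2$-normalized eigenfunction on $\G=X^{d,mp^k}$ satisfies
$$\|\phi\|_\infty\lesssim |\G|^{-1/6}$$
as $k\to\infty$. The implied constant depends only on $d$, $m$ and $p$. If $d\equiv 5\pmod{12}$, $m=3$ and $p\equiv1\pmod 3$, then for every large $k$ there is such a $\phi$, of eigenvalue $0$, with $\|\phi\|_\infty\gtrsim|\G|^{-1/6}$.
\end{Theorem}

In all three cases the exponent in the non-localization estimate of \cite{BL} becomes independent of $\epsilon$, and all eigenfunctions equidistribute on almost every subset; see Corollary~\ref{mass}. Our method does not treat $X^{d,q}$ for prime $q$, and we do not know how to have logarithmic girth and the bound $n^{-1/2+o(1)}$ in a single explicit family.

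The main new ingredient is Lemma~\ref{main}, a bound for multiplicities in cyclic covers that does not deteriorate on iteration. It counts roots of unity by letting them coalesce modulo a prime, a device familiar from Iwasawa theory. Our control of the spectral gap follows the work on lifts in \cite{BiLi}, \cite{ACKM}, \cite{MOP} and \cite{JMOPT}. For a single fixed eigenvalue, the multiplicity bound behind Theorem~\ref{lps} is essentially a theorem of Harris \cite{Har}, applied to Betti numbers in \cite{CE} and \cite{BLLS}. What we add there is the uniformity in the eigenvalue, without which nothing follows about $\kappa(\G)$, and the sharpness.

\section{Some Harmonic Analysis on Cyclic Covers}

All graphs are $d+1$-regular with $d\geq2$; multiple edges are allowed. Implied constants may depend on $d$. Let $Y$ be a graph with $N$ vertices and no loops. A {\bf form} on $Y$ is an integer-valued function $c$ on oriented edges which changes sign when the orientation is reversed. We write $c(\gamma)$ for its sum over a walk, or a collection of oriented edges, $\gamma$. Set
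$$A_c(z)f(x)=\sum_{e:\,x\to y}z^{c(e)}f(y),\qquad D_c(z,\lambda)=\det(\lambda-A_c(z)).$$
The operator $A_c(z)$ is self-adjoint for $|z|=1$, and $A_c(1)=A$. We define the {\bf order} of $c$ to be
$$W(c)=\sup_{\lambda\in\mathbb{C}}\ \operatorname{ord}_{z=1}D_c(z,\lambda).$$

For a prime $P$, let $Y_c$ be the cover of $Y$ with vertex set $Y\times\Z/P\Z$, in which an edge $e:x\to y$ lifts to edges $(x,a)\to(y,a+c(e))$. For each $P$-th root of unity $\zeta$, the adjacency operator of $Y_c$ acts as $A_c(\zeta)$ on functions of the form $\psi(x)\zeta^a$. The same decomposition applies to the pullback $\tilde c$ of $c$ to $Y_c$, and gives
\begin{equation}\label{product}
D_{\tilde c}(z,\lambda)=\prod_{\zeta^P=1}D_c(z\zeta,\lambda).
\end{equation}

We need only the following qualitative form of the estimate of \cite{BL}.

\begin{Lemma}\label{local}
There is a function $\theta(g)\leq1$, tending to $0$ as $g\to\infty$, such that if $Y$ has girth $g$ and $|z|=1$, then every normalized eigenfunction $\psi$ of $A_c(z)$ satisfies $\|\psi\|_\infty^2\leq\theta(g)$.
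\end{Lemma}

{\em Proof:} The number $|\psi(x)|^2$ is at most the mass of an atom of the spectral measure of $A_c(z)$ at $\delta_x$. A closed walk $\gamma$ of length less than $g$ lifts to a closed walk on the $d+1$-regular tree, so $c(\gamma)=0$. Hence the moments of this measure of order less than $g$ agree with those of the spectral measure of the tree, which has no atoms \cite{McK}. All these measures are supported in $[-d-1,d+1]$, and the claim follows by weak compactness. $\Box$

\begin{Lemma}\label{fibre}
Every eigenvalue of $Y_c$ has multiplicity at most $W(\tilde c)$, and if $Y$ has girth $g$, then
$$\kappa(Y_c)\leq \frac{W(\tilde c)\,\theta(g)}{P}.$$
\end{Lemma}

{\em Proof:} The dimension of $\ker(\lambda-A_c(\zeta))$ is at most the order of vanishing of $D_c(\cdot,\lambda)$ at $\zeta$. By (\ref{product}) these orders add up to at most $W(\tilde c)$, which is the first claim. So a normalized eigenfunction on $Y_c$ can be written as
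$$\phi(x,a)=P^{-1/2}\sum_\zeta\alpha_\zeta\psi_\zeta(x)\zeta^a,$$
with at most $W(\tilde c)$ terms, where $\psi_\zeta$ is a normalized eigenfunction of $A_c(\zeta)$ and $\sum|\alpha_\zeta|^2=1$. Now apply Cauchy--Schwarz and Lemma~\ref{local}. $\Box$

\section{The Main Estimate}

Throughout this section $Y$ is connected, has $N$ vertices and no loops, and carries a form $\omega$ with
\begin{equation}\label{hypothesis}
\max|\omega|\leq N\qquad\text{and}\qquad W(\omega)\leq W\leq 2N
\end{equation}
for some integer $W$. We show that an arbitrary cyclic cover of $Y$, however large, inherits the bound $W$ after it is shifted by a small multiple of $\omega$.

\begin{Lemma}\label{main}
For all primes $P$ outside a set of size $\lesssim N^3$, the following holds. For every form $c$ there is an integer $0\leq t\leq NW$ such that
$$W(\widetilde{c'})\leq W\quad\text{for every form } c'\equiv c+t\omega\pmod P.$$
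Membership in the exceptional set can be tested, and $t$ can be found, in time polynomial in $N$ and $P$.
\end{Lemma}

{\em Proof:} Expanding the determinant by rows, we have
$$D_c(z,\lambda)=\sum_\gamma\pm\lambda^{N-|\gamma|}z^{c(\gamma)},$$
where $\gamma$ runs over certain sets of oriented edges, with at most one edge leaving each vertex. Neither the sets nor the signs depend on $c$. Put
\begin{equation}\label{F}
F_j^c(\lambda)=\left(z\frac{\partial}{\partial z}\right)^jD_c(z,\lambda)\Big|_{z=1}=\sum_\gamma\pm\lambda^{N-|\gamma|}c(\gamma)^j\ \in\Z[\lambda].
\end{equation}
Thus $F_0=F_0^c$ is the characteristic polynomial of $Y$. The hypothesis $W(\omega)\leq W$ says that $F_0^\omega,\ldots,F_W^\omega$ have no common complex root. Call $P$ {\bf good} if $P>NW$ and they have no common root in $\overline{\F}_P$.

We first count the primes that are not good. For each of the $N$ roots $\mu$ of $F_0$, the polynomial $\sum_{j\leq W}u^jF_j^\omega(\mu)$ in $u$ is nonzero of degree at most $W$. So there is an integer $0\leq u\leq NW$ for which the resultant
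$$R=\prod_{\mu}\ \sum_{j=0}^Wu^jF_j^\omega(\mu)$$
is a nonzero integer. By (\ref{F}) we have $|F_j^\omega(\mu)|\leq(2d+2)^NN^{2j}$, and so $\log|R|\lesssim N^3$. A prime which is not good is at most $NW$ or divides $R$, so there are $\lesssim N^3$ of them.

Now let $P$ be good, and $c$ arbitrary. By (\ref{F}), $F_j^{c+t\omega}$ is a polynomial in $t$ of degree at most $j$, in which the coefficient of $t^j$ is $F_j^\omega$. For each root $\mu\in\overline{\F}_P$ of $F_0$, choose $j\leq W$ with $F_j^\omega(\mu)\neq0$. Then $F_j^{c+t\omega}(\mu)$ vanishes for at most $W$ residues $t$. The integers $0,\ldots,NW$ are distinct modulo $P$, so one of them avoids all these residues. For this $t$, and $c'\equiv c+t\omega$,
\begin{equation}\label{noroot}
F_0^{c'},\ldots,F_W^{c'}\text{ have no common root in }\overline{\F}_P.
\end{equation}

Suppose that $D_{\widetilde{c'}}(z,\lambda)$ vanishes to order greater than $W$ at $z=1$. Then $\lambda$ is an eigenvalue of $Y_{c'}$, and hence lies in the ring $\overline{\Z}$ of algebraic integers. By (\ref{product}) there are $P$-th roots of unity $\zeta_0,\ldots,\zeta_W$, not necessarily distinct, such that
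$$\prod_{i=0}^W(z-\zeta_i)\quad\text{divides}\quad D_{c'}(z,\lambda).$$
The divisor is monic, so the quotient lies in $\overline{\Z}[z,z^{-1}]$. Reduce modulo a maximal ideal of $\overline{\Z}$ containing $P$. Every $\zeta_i$ reduces to $1$, so the reduction of $D_{c'}(z,\lambda)$ is divisible by $(z-1)^{W+1}$. The reduction of $\lambda$ is therefore a common root of $F_0^{c'},\ldots,F_W^{c'}$, contradicting (\ref{noroot}).

Finally, goodness and (\ref{noroot}) can be tested by computing a determinant of Laurent polynomials and running Euclid's algorithm in $\F_P[\lambda]$. $\Box$

The form $c$ is still at our disposal, and we use it to obtain girth and expansion. Call a closed walk {\bf even} if it uses every unoriented edge an even number of times. Let $\E_\ell(Y)$ be the number of even closed walks of length $2\ell$, with a marked starting point.

\begin{Corollary}\label{step}
There is a constant $C_0=C_0(d)$ with the following property. Given integers $X\geq C_0N^7$ and $1\leq\ell<X/2$, one can find, deterministically and in time polynomial in $X$ and $(d+1)^\ell$, a prime $X\leq P\leq2X$ and a form $c$ with $\max|c|<P$, such that:
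\begin{itemize}
\item $W(\tilde c)\leq W$.
\item $Y_c$ is connected, and its girth is at least twice that of $Y$.
\item $\|A_c(\zeta)\|^{2\ell}\leq 6N^2P\,\E_\ell(Y)$ for every $P$-th root of unity $\zeta\neq1$.
\end{itemize}
In particular, $(Y_c,\tilde c)$ again satisfies (\ref{hypothesis}), with the same $W$.
\end{Corollary}

{\em Proof:} There are $\gtrsim X/\log X$ primes in $[X,2X]$, so one of them is good if $C_0$ is large. Fix it, and choose the values of a form $b$ independently and uniformly modulo $P$. Consider
\begin{eqnarray*}
\Phi(b)&=&\sum_{t=0}^{NW}\ \sum_{\zeta^P=1,\ \zeta\neq1}\tr A_{b+t\omega}(\zeta)^{2\ell}\\
&=&\sum_{t=0}^{NW}\ \sum_\gamma\big(P\cdot1_{(b+t\omega)(\gamma)\equiv0}-1\big),
\end{eqnarray*}
where $\gamma$ runs over closed walks of length $2\ell$. If $\gamma$ is not even, then it crosses some edge an odd net number of times, and this number is nonzero modulo $P$ because $2\ell<P$. In that case $(b+t\omega)(\gamma)$ is uniformly distributed, and the term has mean zero. So the mean of $\Phi$ is at most $3N^2P\,\E_\ell(Y)$.

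Let $g$ be the girth of $Y$. Let $\Psi(b)$ count the pairs $(t,\gamma)$ with $0\leq t\leq NW$ and $(b+t\omega)(\gamma)\equiv0$, where now $\gamma$ is a closed non-backtracking walk of positive length less than $2g$. Since $N\gtrsim d^{g/2}$, there are $\lesssim Nd^{2g}\lesssim N^5$ such walks. Each uses at least $g$ distinct edges, and hence uses some edge exactly once. So the mean of $\Psi$ is $\lesssim N^7/P$, which is less than $1/2$ if $C_0$ is large.

It follows that the nonnegative function
$$\frac{\Phi(b)}{6N^2P\,\E_\ell(Y)}+\Psi(b)$$
has mean less than $1$. We find a $b$ at which it is less than $1$ by fixing the values of $b$ one edge at a time, never increasing the conditional mean. This mean can be computed by listing the walks, since each congruence above has conditional probability $0$, $1$ or $1/P$.

Now take $t$ from Lemma~\ref{main}, and let $c\equiv b+t\omega$ with $\max|c|<P$. The first property holds by the choice of $t$. The third holds because each trace in $\Phi$ is at least the $2\ell$-th power of the norm. A cycle in $Y_c$ of length less than $2g$ would project to a walk counted by $\Psi(b)=0$. Finally, if $Y_c$ were disconnected it would have $P$ components, and the eigenvalue $d+1$ would have multiplicity $P>W$, contrary to Lemma~\ref{fibre}. $\Box$

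\section{Estimating the Spectral Gap}

We need two bounds for $\E_\ell(Y)$. The first is nearly optimal, and applies to walks that are subexponential in the girth. It is a version of the count in \cite{JMOPT}, which builds on \cite{MOP}.

\begin{Lemma}\label{short}
Let $Y$ vary over graphs with $N$ vertices and girth $g$. If $\ell\to\infty$ and $\log\ell=o(g)$, then
$$\E_\ell(Y)\leq N\big(2\sqrt d+o(1)\big)^{2\ell}.$$
\end{Lemma}

{\em Proof:} Fix a vertex $x$. Erasing backtracks turns an even closed walk at $x$ into an even non-backtracking closed walk, of some length $j\leq2\ell$. The number of walks that reduce to a given one is the number $a_j$ of walks of length $2\ell$ between two given vertices at distance $j$ in the tree. The adjacency operator of the tree has norm $2\sqrt d$, so $d^ja_j^2\leq(2\sqrt d)^{4\ell}$. It therefore suffices to show that, for $0<j\leq 2\ell$, there are at most $d^{j/2}e^{o(\ell)}$ even non-backtracking closed walks of length $j$ at $x$.

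Let $H$ be the subgraph traced by such a walk, with $v$ vertices and average degree $\Delta$. It is connected, contains a cycle, and has at most $j/2$ edges. So $v\leq j/2\leq\ell$ and $\Delta\geq2$. All its vertices other than $x$ have degree at least $2$. The Moore bound for irregular graphs \cite{AHL} gives $v\geq(\Delta-1)^{\lfloor g/2\rfloor-1}$. Hence $\Delta=2+o(1)$, and only $o(\ell)$ vertices of $H$ have degree greater than $2$.

To count the possible $H$, explore it from $x$ by breadth-first search. Specifying $v$, and the times at which we meet a vertex of degree greater than $2$, costs a factor $e^{o(\ell)}$. At these vertices and at $x$, there are at most $2^{d+1}$ choices for the incident edges. At every other vertex one edge is known already, and there are $d$ choices for the second. So there are at most $d^{j/2}e^{o(\ell)}$ subgraphs $H$.

Given $H$, the walk is determined by its positions at the multiples of $h=\lfloor(g-1)/2\rfloor$, since two vertices are joined by at most one non-backtracking walk of length at most $h$. This leaves at most $\ell^{2\ell/h}=e^{o(\ell)}$ walks. $\Box$

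The second bound is cruder, but applies to walks as long as the graph itself, and so permits covers of exponential degree (compare \cite{ACKM}).

\begin{Lemma}\label{long}
For every $\tau>0$ there is $\beta=\beta(d,\tau)>0$ such that, if $N$ is large and $Y$ has second eigenvalue at most $d+1-\tau$, then
$$\E_N(Y)\leq(d+1)^{2N}e^{-3\beta N}.$$
\end{Lemma}

{\em Proof:} Give the edges independent uniform signs $\sigma_e$, and let $A_\sigma$ be the signed adjacency operator. Then $\E_N(Y)$ is the mean of $\tr A_\sigma^{2N}$. Let $0<\delta<\tau/2$, and suppose that $\langle A_\sigma f,f\rangle\geq d+1-\delta$ for a real unit vector $f$. Then
$$\sum_{e=xy}\big(|f(x)|-|f(y)|\big)^2\leq\sum_{e=xy}\big(f(x)-\sigma_ef(y)\big)^2\leq\delta.$$
If $a$ is the average of $|f|$, the spectral gap gives $\big\||f|-a\big\|_2^2\leq\delta/\tau$, and so $Na^2\geq1/2$.

Write $f=s|f|$ with $s=\pm1$. On an edge $e=xy$ with $\sigma_e\neq s(x)s(y)$, we have
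$$\big(f(x)-\sigma_ef(y)\big)^2\geq f(x)^2\geq\frac{a^2}{2}-\big(|f(x)|-a\big)^2.$$
Summing, we see that there are at most $4\delta N(1+(d+1)/\tau)$ such edges. So $\sigma$ is determined by $s$ and a small set of edges. If $\delta$ is small enough in terms of $d$ and $\tau$, this leaves at most $2^{5N/4}$ signings, out of at least $2^{3N/2}$. Applying the same argument to $-\sigma$, we get
$$\E_N(Y)\leq N(d+1-\delta)^{2N}+2^{1-N/4}N(d+1)^{2N},$$
which gives the claim. $\Box$

{\em Proof of Theorem~\ref{flat}:} Let $Y_0$ consist of two vertices joined by $d+1$ edges. Let $\omega_0$ be $\pm1$ on the two orientations of one edge, and $0$ elsewhere. Then
$$D_{\omega_0}(z,\lambda)=\lambda^2-(d+z)(d+z^{-1})=\lambda^2-(d+1)^2-\frac{d(z-1)^2}{z},$$
so (\ref{hypothesis}) holds with $W=2$. Given $(Y_j,\omega_j)$ with $N_j$ vertices, apply Corollary~\ref{step} with
$$X=C_0N_j^7,\qquad\ell=\ell_j=\lceil\log^2N_j\rceil,$$
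and call the result $(Y_{j+1},\omega_{j+1})$. Each $Y_j$ is connected and satisfies (\ref{hypothesis}) with $W=2$, and its girth $g_j$ is at least $2^{j+1}$.

Since $N_{j+1}\leq2C_0N_j^8$, we have $\log\ell_j\lesssim j+1=o(g_j)$. By Corollary~\ref{step} and Lemma~\ref{short}, the eigenvalues of $Y_{j+1}$ that do not come from $Y_j$ are bounded in absolute value by
$$(12C_0N_j^{10})^{1/2\ell_j}\big(2\sqrt d+o(1)\big)=2\sqrt d+o(1).$$
As $2\sqrt d<d+1$ and every $Y_j$ is connected, there is a $\tau>0$ such that all the $Y_j$ have second eigenvalue at most $d+1-\tau$. Fix a rational $\beta>0$ as in Lemma~\ref{long}.

For large $j$, apply Corollary~\ref{step} to $Y_j$ once more, now with $N=N_j$ and
$$X=\lceil e^{\beta N}\rceil,\qquad\ell=N.$$
Let $\G_j$ be the resulting cover, with $n=NP$ vertices. Its girth is at least $2g_j$. By Lemma~\ref{long}, for $\zeta\neq1$,
$$\|A_c(\zeta)\|^{2N}\leq12N^2X(d+1)^{2N}e^{-3\beta N}\leq(d+1)^{2N}e^{-\beta N}.$$
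So the $\G_j$ have a uniform spectral gap. Since $N\leq\beta^{-1}\log n$, the whole construction takes time polynomial in $n$. Finally, by Lemma~\ref{fibre} all multiplicities on $\G_j$ are at most $2$, and
$$\kappa(\G_j)\leq\frac{2\theta(g_j)}{P}=\frac{2\theta(g_j)N}{n}\leq\frac{2\theta(g_j)}{\beta}\cdot\frac{\log n}{n}.$$
As $\theta(g_j)\to0$, this proves Theorem~\ref{flat}. $\Box$

{\em Proof of Theorem~\ref{loggirth}:} By \cite{LPS} there is an explicit infinite family of connected $d+1$-regular Ramanujan graphs $Y$ of girth $\gtrsim\log N$, where $N=|Y|$. Since $d+1$ is even, Petersen's theorem gives a spanning union of disjoint cycles in $Y$, which can be found in polynomial time. Orient these cycles. Let $\omega$ be $1$ along them, $-1$ against them, and $0$ on all other edges. The exponents of $z$ in $D_\omega(z,\lambda)$ lie in $[-N,N]$, and the coefficient of $z^N$ is $\pm1$ for every $\lambda$. So (\ref{hypothesis}) holds with $W=2N$.

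Apply Corollary~\ref{step} with $X=N^B$ and $\ell=\lceil C\log N\rceil$, where $B\geq8$ and $C$ are fixed integers. The cover $\G$ has $n=NP$ vertices, with $N^{B+1}\leq n\leq2N^{B+1}$. It is found in time polynomial in $n$, and has girth $\gtrsim_B\log n$. By Lemma~\ref{fibre},
$$\kappa(\G)\leq\frac{2N}{P}=\frac{2N^2}{n}\leq2n^{-1+2/(B+1)},$$
which is at most $n^{-1+2\eta}$ for large $n$ if $B>1/\eta$. By Lemma~\ref{short}, the eigenvalues of $\G$ that do not come from $Y$ are bounded in absolute value by
$$(12N^{B+3})^{1/2\ell}\big(2\sqrt d+o(1)\big)\leq e^{(B+3)/2C}\big(2\sqrt d+o(1)\big).$$
This is at most $2\sqrt d+\eta$ for large $N$, once $C$ is large. $\Box$

\section{Congruence Towers}\label{towers}

We now replace the cyclic group by a $p$-adic analytic one. On a Cayley graph $\G$, the projection $\Pi$ onto an eigenspace has constant diagonal, and $\Pi(x,x)$ is the maximum of $|\phi(x)|^2$ over unit vectors in that eigenspace. Hence
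\begin{equation}\label{transitive}
\kappa(\G)=\frac{1}{|\G|}\max_\lambda\ \dim\ker(\lambda-A).
\end{equation}

Let $p$ be an odd prime, and $U$ a uniform pro-$p$ group of dimension $D\geq 1$, with topological generators $u_1,\ldots,u_D$. The example we need is the kernel of $SL_2(\Z_p)\to SL_2(\F_p)$, for which $D=3$. The subgroup $U_j=U^{p^j}$ has index $p^{jD}$. Let $\OO$ be the ring of integers of a finite extension $K$ of $\Q_p$, with residue field $\F$. Put $b_i=u_i-1$, and $b^\alpha=b_1^{\alpha_1}\cdots b_D^{\alpha_D}$. We use the following theorems of Lazard on the completed group ring. They are proved for $\OO=\Z_p$ in \cite[Chapter 7]{DDMS}, and follow in general by extension of scalars.
\begin{itemize}
\item Every element of $\OO[[U]]$ is uniquely a series $\sum_\alpha c_\alpha b^\alpha$ with $c_\alpha\in\OO$.
\item The graded ring of $\F[[U]]$, with respect to the powers of its maximal ideal, is the polynomial ring $\F[x_1,\ldots,x_D]$, where $x_i$ is the leading term of $b_i$.
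\item $\OO[[U]]$ is a left and right Noetherian domain.
\end{itemize}

The next lemma is the core of Harris's theorem (see \cite{BLLS}), with its constant made explicit.

\begin{Lemma}\label{harris}
Let $f=\sum c_\alpha b^\alpha\in\OO[[U]]$ be nonzero, and suppose that $\max_\alpha|c_\alpha|_p$ is attained at some $\alpha$ with $|\alpha|\leq r$. Then the kernel of left multiplication by $f$ on $K[U/U_j]$ has dimension at most $rp^{j(D-1)}$.
\end{Lemma}

{\em Proof:} Dividing by a largest coefficient, we may assume that the reduction $\bar f\in\F[[U]]$ has a nonzero leading term $L\in\F[x_1,\ldots,x_D]$ of degree at most $r$. Rank can only drop on reduction, so it suffices to bound the dimension of the cokernel of $\bar f$ on $\F[U/U_j]$. This cokernel is $\F[[U]]/J$, where $J$ is a right ideal containing $\bar f$, the elements $b_i^{p^j}=u_i^{p^j}-1$, and a power of the maximal ideal. Passing to graded rings, its dimension is at most that of
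$$\F[x_1,\ldots,x_D]\big/\big(L,x_1^{p^j},\ldots,x_D^{p^j}\big).$$
This ring is spanned by the monomials with all exponents less than $p^j$ that are not divisible by the lexicographically largest monomial $x^\nu$ of $L$. There are at most $\sum_i\nu_ip^{j(D-1)}\leq rp^{j(D-1)}$ of these. $\Box$

\begin{Theorem}\label{analytic}
Let $G$ be a compact group containing $U$ as an open normal subgroup, and $S\subset G$ a symmetric set of size $d+1$. Suppose that the girth of the Cayley graph $\G_j$ of $G/U_j$ with respect to $S$ tends to infinity. Then $\kappa(\G_j)\lesssim_{G,U,S}p^{-j}$.
\end{Theorem}

{\em Proof:} Let $h=[G:U]$. The adjacency operator is left multiplication by $\sum_{s\in S}s$. After choosing coset representatives, it becomes a fixed $h\times h$ matrix $M$ over $\Z[U]$, acting on the left on $\mathbb{C}[U/U_j]^h$. Its eigenvalues are algebraic integers, which we regard as elements of $\overline{\Q}_p$; this does not change their multiplicities $m_j(\lambda)$. By (\ref{transitive}), we must show that $m_j(\lambda)\lesssim p^{j(D-1)}$ uniformly in $\lambda$.

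A left and right Noetherian domain $R$ has a skew field of fractions. Clearing denominators, we see that an $h\times h$ matrix $Z$ over $R$ satisfies one of the following:
\begin{itemize}
\item[(i)] $BZ=fI$ for some matrix $B$ over $R$ and some nonzero $f\in R$.
\item[(ii)] $Zv=0$ for some nonzero column $v\in R^h$.
\end{itemize}
Apply this to $Z=t-M$ over $R=\Z_p[[U]][t]$, with $t$ a central variable. Looking at the top coefficient in $t$ rules out (ii). So $B(t)(t-M)=f(t)I$, where
$$f(t)=\sum_\alpha c_\alpha(t)b^\alpha\neq0$$
and the $c_\alpha\in\Z_p[t]$ have bounded degree. They span a finitely generated $\Z_p$-module, so there is an $r$ such that every $c_\alpha$ is a $\Z_p$-linear combination of those with $|\alpha|\leq r$. For {\em every} $\lambda$, therefore, $\max_\alpha|c_\alpha(\lambda)|_p$ is attained at some $|\alpha|\leq r$. If $f(\lambda)\neq0$, then each coordinate of an eigenvector is killed by $f(\lambda)$, and Lemma~\ref{harris} gives
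$$m_j(\lambda)\leq hrp^{j(D-1)}.$$

Only finitely many eigenvalues $\lambda$ have $f(\lambda)=0$. For each of them, apply the alternative to $Z=\lambda-M$ over $\OO[[U]]$, where $\OO$ contains $\lambda$. In case (i), Lemma~\ref{harris} again gives $m_j(\lambda)\lesssim p^{j(D-1)}$. In case (ii), $vy$ lies in the $\lambda$-eigenspace for every $y\in K[U/U_j]$. Applying Lemma~\ref{harris} to a nonzero coordinate of $v$, we get $m_j(\lambda)\geq(1-o(1))p^{jD}$. By (\ref{transitive}) this means that $\kappa(\G_j)\geq1/h-o(1)$, contradicting Lemma~\ref{local}. $\Box$

We recall the graphs of \cite{LPS}; see \cite[Chapter 7]{Lub} for composite level. For a prime $d\equiv1\pmod4$, let $S$ be the set of $d+1$ integral Hamilton quaternions of norm $d$ whose real part is odd and positive. Modulo scalars, $S$ is symmetric and generates a free group whose Cayley graph is the $d+1$-regular tree. For $q$ prime to $2d$, the units of the quaternions over $\Z/q\Z$, modulo scalars, form a group $G(q)\cong PGL_2(\Z/q\Z)$. The graph $X^{d,q}$ is the Cayley graph of the subgroup of $G(q)$ generated by $S$. It is Ramanujan and has girth $\gtrsim\log q$. By strong approximation, this subgroup contains the image of $SL_2(\Z/q\Z)$. In particular, $|X^{d,mp^k}|\asymp p^{3k}$ for fixed $m$ and $p$.

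{\em Proof of Theorem~\ref{lps}:} Let $G$ be the closure of the group generated by $S$ in $G(m)\times PGL_2(\Z_p)$. Let $U$ be the kernel of $SL_2(\Z_p)\to SL_2(\F_p)$, embedded in the second factor. Then $U$ is open and normal in $G$, and $X^{d,mp^k}$ is the Cayley graph of $G/U_{k-1}$. Theorem~\ref{analytic} gives $\kappa\lesssim p^{-k}$, which is the upper bound.

For the lower bound, let $d\equiv5\pmod{12}$, $p\equiv1\pmod3$ and $k\geq2$. The argument is a combinatorial form of the vanishing of the coefficients of CM forms at inert primes. The Cayley graph of the whole group $G(3)\times G(p^k)$ is a union of copies of $X^{d,3p^k}$. By (\ref{transitive}), it suffices to show that $T=\sum_{s\in S}s$ has nullity $\gtrsim p^{2k}$ in the regular representation of this group.

The quaternion $u=1+\mathbf{i}+\mathbf{j}+\mathbf{k}$ has norm $4$, and $u^3=-8$. Conjugation by $u$ permutes $\mathbf{i},\mathbf{j},\mathbf{k}$, so $u$ commutes with $T$. In $G(3)\cong S_4$, the element $u$ has order $3$, and every $s\in S$ is an odd permutation because its norm $d$ is not a square modulo $3$. Let $\rho$ be the two-dimensional irreducible representation of $S_4$, and $\xi=e^{2\pi i/3}$. Then $\rho(u)$ has eigenlines $L_+$ and $L_-$, with eigenvalues $\xi$ and $\xi^2$, and every $\rho(s)$ interchanges these lines.

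Let $\chi$ be a primitive character modulo $p^k$. Let $\pi_\chi$ be the representation of $PGL_2(\Z/p^k\Z)$ induced from the character $\left(\begin{smallmatrix}a&b\\0&1\end{smallmatrix}\right)\mapsto\chi(a)$. Since $\chi^2$ is also primitive, $\pi_\chi$ is irreducible of dimension $p^k+p^{k-1}$, and determines $\chi$ up to inversion \cite{Cas}. As $p\equiv1\pmod 3$, the element $u$ is conjugate in $G(p^k)$ to $\operatorname{diag}(w,1)$, where $w$ has order $3$. It fixes exactly two points of the projective line, so
$$\tr\pi_\chi(u)=\chi(w)+\chi(w)^{-1}\in\{2,-1\}.$$
Let $V_0,V_1,V_2$ be the eigenspaces of $\pi_\chi(u)$ for $1,\xi,\xi^2$. The trace is real and nonzero, so $\dim V_1=\dim V_2\neq\dim V_0$.

In $\rho\otimes\pi_\chi$, the $\xi$-eigenspace of $u$ is
$$(L_+\otimes V_0)\oplus(L_-\otimes V_2).$$
The operator $T$ preserves this space, and maps each summand into the other. The summands have different dimensions, so $T$ has a nonzero kernel. We have thus found $\gtrsim p^k$ inequivalent irreducible representations on which $T$ is singular, each occurring more than $p^k$ times in the regular representation. The nullity is therefore $\gtrsim p^{2k}$. $\Box$

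\section{Estimating the Mass of Sets}

We return to the question of \cite{BL}. The first part of the following corollary is non-localization. The second is a form of quantum unique ergodicity, in which the graph is fixed and the test set is typical.

\begin{Corollary}\label{mass}
Let $\G$ have $n$ vertices, and put $\kappa=\kappa(\G)$.
\begin{itemize}
\item If $\phi$ is a normalized eigenfunction and $\sum_{x\in E}|\phi(x)|^2\geq\epsilon$, then $|E|\geq\epsilon/\kappa$.
\item All but a fraction $2/n$ of the subsets $E\subset\G$ satisfy
$$\Big|\sum_{x\in E}|\phi(x)|^2-\frac12\Big|\leq\sqrt{\kappa\log n}$$
simultaneously for all normalized eigenfunctions $\phi$.
\end{itemize}
\end{Corollary}

Thus in Theorems~\ref{flat}, \ref{loggirth} and \ref{lps} we have, respectively, $|E|\gtrsim\epsilon n/\log n$, $|E|\geq\epsilon n^{1-2\eta}$ and $|E|\gtrsim\epsilon n^{1/3}$. In each case the error in the second part decays like a power of $n$. A bound $\kappa\lesssim1/\log n$ would give no decay at all.

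{\em Proof:} The first part is immediate from the definition of $\kappa$. For the second, choose $E$ uniformly at random, and let $\sigma_x=1$ for $x\in E$ and $\sigma_x=-1$ otherwise. Let $\Pi$ be the projection onto an eigenspace of dimension $m$, and put $M_x=(\Pi\delta_x)(\Pi\delta_x)^*$. For a unit vector $\phi$ in this eigenspace,
$$\sum_{x\in E}|\phi(x)|^2-\frac12=\frac12\Big\langle\sum_x\sigma_xM_x\phi,\phi\Big\rangle.$$
Moreover $\sum_xM_x^2=\sum_x\Pi(x,x)M_x\leq\kappa\Pi$. For self-adjoint $m\times m$ matrices with $\|\sum M_x^2\|\leq\kappa$, the matrix Rademacher inequality \cite[Theorem 4.1]{Tr} states that
$$\operatorname{Prob}\Big(\Big\|\sum_x\sigma_xM_x\Big\|\geq s\Big)\leq2me^{-s^2/2\kappa}.$$
Take $s=2\sqrt{\kappa\log n}$, and sum over the eigenspaces, whose dimensions add up to $n$. $\Box$

\end{document}
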